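\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bTh}{\boldsymbol{\Theta}}

\title{Accelerating Waves in Multi-dimensional Whitham-Broer-Kaup Systems: Painlev\'e XXXIV Rigidity and Non-planar Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n+1$-dimensional Whitham-Broer-Kaup system and the equivalent super-critical resonant NLS equation admit a Painlev\'e XXXIV reduction under a plane wave ansatz. Here the ansatz is removed. In every dimension, a regular accelerating wave whose density exceeds a linear ramp by at most a constant is proved to be planar and to be governed by Painlev\'e XXXIV. There is exactly one profile for each value of the mass flux, and nothing is assumed about the velocity at infinity. The density bound cannot be omitted: regular non-planar accelerating waves are constructed for all $n\ge2$.
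\end{abstract}

\section{Introduction}

The Whitham-Broer-Kaup (WBK) system goes back to studies of long water waves in \cite{W}, \cite{Broer}, \cite{Kaup}. Its link with the resonant nonlinear Schr\"odinger (NLS) equation of \cite{PL} was carried to $2+1$ dimensions in \cite{RP}. Pashaev and Rogers \cite{PR} then introduced an $n+1$-dimensional WBK system equivalent to the super-critical resonant NLS equation. They showed that accelerating plane waves of this system are governed by an Ermakov-Painlev\'e II equation, and hence by Painlev\'e XXXIV.

The ansatz used in \cite{PR} comes from nonlinear optics \cite{GJ}. It has been applied to coupled NLS systems \cite{R} and to capillarity \cite{RC}. Ermakov-Painlev\'e II reductions have since been found for extended $2+1$-dimensional solitonic equations \cite{RA}, \cite{RCa}, while group-invariant Painlev\'e solutions of the $2+1$-dimensional NLS equation are given in \cite{OG}. In these works, dependence on one similarity variable is imposed at the outset. They leave open whether a wave whose profile may depend on all $n$ space variables has to be of Painlev\'e type.

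Multi-dimensional profiles have been studied for the scalar equation $\nabla^2a=2a^3-x_1a$, which corresponds to a fluid at rest relative to the wave. A sign-changing non-planar solution was constructed in \cite{CKS} and shown to be energy minimizing in \cite{So}. Once the fluid moves, the profile obeys a competitive elliptic system. This is the Cole-Hopf form of a stationary mean field game \cite{LL}, \cite{SGU}, whose order structure was used in \cite{Gu}. Symmetry and classification theorems are available for other competitive systems \cite{FS}, \cite{MSS}. The present system is non-autonomous, and the ratio of its two components is in general unbounded.

Two results are established here. Theorem 1 classifies, for every $n$, the regular accelerating waves whose scaled density satisfies
\[
2\rho\le\max(x,0)+C,
\]
where $x$ is the comoving coordinate along the acceleration. These are precisely the planar waves, and each is given by the unique positive Painlev\'e XXXIV transcendent with the appropriate flux. No monotonicity, stability, decay or closeness to a plane wave is assumed. Theorem 2 provides regular non-planar accelerating waves for each $n\ge2$. To the best of my knowledge, both results are new.

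The proofs adapt several classical devices: gradient maximum principles of Bernstein type \cite{Mo}, \cite{LY}, the barriers of Keller and Osserman \cite{Ke}, \cite{Os}, Korevaar's concavity principle \cite{Ko}, axially symmetric lifting \cite{We} and Moser's logarithmic estimate \cite{Mos}. Standard linear elliptic theory is taken from \cite{GT}.

\section{The resonant NLS connection: background}

Consider the super-critical resonant NLS equation
\begin{equation}
i\Psi_t+\nabla^2\Psi+\nu|\Psi|^2\Psi=s\frac{\nabla^2|\Psi|}{|\Psi|}\Psi,\qquad s>1,\quad {\bf x}\in\R^n. \label{RNLS}
\end{equation}
Write $\Psi=\exp(R^*-i\sqrt{s-1}\,S^*)$ and set
\[
\tau=\sqrt{s-1}\,t,\qquad \kappa=\frac{\nu}{s-1},\qquad h=|\Psi|^2,\qquad \bth=\nabla(S^*-R^*).
\]
Then (\ref{RNLS}) becomes the WBK system of \cite[Section 3.1]{PR},
\begin{equation}
h_\tau-\nabla^2h=2\nabla\cdot(h\bth),\qquad
\bth_\tau+\nabla^2\bth=\nabla(|\bth|^2-\kappa h), \label{WBK}
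\end{equation}
with $\bth$ irrotational. A solution is called \emph{regular} if it is smooth on $\R^{n+1}$ and $h>0$. A regular solution determines $\Psi$ up to a constant phase.

\subsection{Waves of permanent form}

The fluid velocity in (\ref{WBK}) is $-2\bth-\nabla\ln h$. The density and the relative velocity are therefore steady in a frame with trajectory ${\bf q}(\tau)$ exactly when
\begin{equation}
h=H({\bf x}-{\bf q}),\qquad \bth=\bTh({\bf x}-{\bf q})-\tfrac12\dot{\bf q}. \label{wave}
\end{equation}
Here $H$ and $\bTh$ are arbitrary functions of $n$ variables. Substitution gives
\[
\nabla^2H+2\nabla\cdot(H\bTh)=0,\qquad
\nabla^2\bTh-\nabla(|\bTh|^2-\kappa H)=\tfrac12\ddot{\bf q},
\]
so that $\ddot{\bf q}$ is constant. The solution is an \emph{accelerating wave} if $\ddot{\bf q}=2g{\bf e}$ with $g>0$ and $|{\bf e}|=1$. It is \emph{planar} if $H$ and $\bTh$ depend on a single linear coordinate, as they do in \cite{PR}.

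Put $\bTh=-\nabla v$ and integrate the second equation. The constant of integration is absorbed by a shift of origin ${\bf x}_0$. Introduce
\[
z=(x,y)=g^{1/3}({\bf x}-{\bf q}-{\bf x}_0),\qquad |\kappa|H=2g^{2/3}\rho,\qquad u=\ln\rho-v,
\]
where $x$ is measured along ${\bf e}$ and $y\in\R^{n-1}$. If $\nu=0$, take $\rho=H$. With derivatives now taken in $z$, regular accelerating waves correspond to smooth solutions on $\R^n$ of
\begin{equation}
\nabla^2u+|\nabla u|^2=\nabla^2v+|\nabla v|^2=W,\qquad W=2({\rm sgn}\,\nu)\rho-x,\qquad\rho=e^{u+v}. \label{E}
\end{equation}
In terms of $a=\sqrt\rho$ and $S=(u-v)/2$, this reads
\begin{equation}
\nabla\cdot(\rho\nabla S)=0,\qquad \nabla^2a=(W-|\nabla S|^2)\,a. \label{aS}
\end{equation}

\subsection{Three elementary principles}

\emph{Lower bound.} Let $\varphi$ be the first Dirichlet eigenfunction of the unit ball about $z_0=(x_0,y_0)$, with eigenvalue $\lambda_1$ and $\varphi(z_0)=\max\varphi=1$. At a maximum point $z_1$ of $\varphi/a$,
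\[
-\lambda_1\le\nabla^2a/a\le W(z_1),\qquad a(z_0)\ge a(z_1).
\]
If $\nu\le0$, the first inequality gives $x_0\le1+\lambda_1$ for arbitrary $x_0$, which is absurd. Hence \emph{there is no regular accelerating wave when $\nu\le0$}. From now on $\nu>0$, and the two inequalities give
\begin{equation}
2\rho\ge x-1-\lambda_1. \label{lower}
\end{equation}

\emph{Gradient bound.} Both $e^u$ and $e^v$ are positive solutions of $\nabla^2P=WP$. Suppose that $r^2|W|\le C$ on a ball of radius $r$. The Harnack inequality and the interior gradient estimate then show that, at its centre,
\begin{equation}
|\nabla u|+|\nabla v|\le C'/r. \label{harn}
\end{equation}

\emph{Comparison.} Let $f_1,f_2$ satisfy
\begin{equation}
\nabla^2f_1+{\bf b}_1\cdot\nabla f_1=m(f_1-f_2),\qquad
\nabla^2f_2+{\bf b}_2\cdot\nabla f_2=m(f_2-f_1) \label{coop}
\end{equation}
on a connected domain, with continuous coefficients and $m\ge0$. If $M=\sup\max(f_1,f_2)$ is attained by $f_i$ at an interior point, then $f_i\equiv M$. Indeed, $M-f_i\ge0$ satisfies $(\nabla^2+{\bf b}_i\cdot\nabla-m)(M-f_i)\le0$, and the strong maximum principle applies.

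\section{Planar waves: the Ermakov-Painlev\'e II profile}

For a planar wave, (\ref{E}) shows that the single coordinate must be $x$. Then (\ref{aS}) gives
\[
\nabla S=(J/\rho,\,k),\qquad J\in\R,\quad k\in\R^{n-1},
\]
where $J$ measures the mass flux. In the variable $\xi=x+|k|^2$, the amplitude obeys the Ermakov-Painlev\'e II equation
\begin{equation}
a''=f(\xi,a)\,a,\qquad f=2a^2-\xi-J^2a^{-4}. \label{EP}
\end{equation}
Accordingly $\Sigma=a^2$ solves Painlev\'e XXXIV,
\begin{equation}
\Sigma''=\frac{\Sigma'^2-4J^2}{2\Sigma}+4\Sigma^2-2\xi\Sigma. \label{P34}
\end{equation}
This is the reduction of \cite{PR}. The classification requires its positive solutions on the whole line. For $J=0$, the solution found below is that of Hastings and McLeod \cite{HM}. Pole-free solutions of (\ref{P34}) are also known from random matrix theory \cite{IKO}, \cite{WXZ}, and no novelty is claimed for the existence of the profiles. A short direct treatment is included for completeness.

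\subsection{Existence}

Let $\bar a^2=1+|J|+\frac14(\xi+\sqrt{1+\xi^2})$. Then $\bar a''/\bar a\le1/8$ and $f(\xi,\bar a)\ge1$, so that $\bar a$ is a supersolution.

For $J=0$, a subsolution below $\bar a$ is given by $\frac12\cos(\xi-4)$ on $|\xi-4|<\pi/2$, extended by zero. There is thus a non-trivial solution $a_0$ between the two, and it is positive by uniqueness for the initial value problem. For $J\ne0$, the function $a_0\le\bar a$ is itself a positive subsolution. Hence, for every $J$, equation (\ref{P34}) has a positive solution $\Sigma_J$ on $\R$ with
\begin{equation}
2\Sigma_J(\xi)\le\xi^++3+2|J|,\qquad \xi^\pm=\max(\pm\xi,0). \label{Sig}
\end{equation}

\subsection{Uniqueness}

Let $a$ be any positive solution of (\ref{EP}) on $\R$. On $|\xi-\xi_0|<1$, the function
\[
b_*=\frac{K}{1-(\xi-\xi_0)^2},\qquad K^2=8+J^2+\xi_0^+,
\]
satisfies $b_*''\le b_*^3\le f(\xi,b_*)b_*$. Since $f$ increases with $a$, the ratio $a/b_*$ has no maximum exceeding $1$. Thus $a^2\le8+J^2+\xi^+$. By (\ref{lower}), $a$ is comparable to $\sqrt\xi$ as $\xi\to+\infty$. By (\ref{harn}), $a'=O(|\xi|^{1/2})$ as $\xi\to-\infty$.

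Now let $a,b$ be two positive solutions, and suppose that $w=\ln(a/b)$ is positive at $\xi_0$. The Wronskian ${\cal W}=a'b-ab'=ab\,w'$ obeys
\[
{\cal W}'=ab\,[f(\xi,a)-f(\xi,b)].
\]
Therefore $w\ge w(\xi_0)$ on $\xi\ge\xi_0$ if $w'(\xi_0)\ge0$, and on $\xi\le\xi_0$ otherwise. On that half-line,
\[
{\cal W}'\ge c\,(b^4+J^2b^{-2}),\qquad c>0.
\]
In the first case, $w'\ge c'\xi^2$ for large $\xi$, although $w$ is bounded there. In the second case, with $J\neq0$, $|{\cal W}|$ grows at least linearly, although ${\cal W}=O(|\xi|^{1/2})$. In the second case, with $J=0$, both $a$ and $b$ are bounded and convex on $\xi<0$. Then ${\cal W}\to0$ as $\xi\to-\infty$, although ${\cal W}\le{\cal W}(\xi_0)<0$.

Each case is contradictory, so $\Sigma_J$ is the only positive solution of (\ref{P34}) on $\R$.

\section{The $n+1$-dimensional Whitham-Broer-Kaup system: Painlev\'e XXXIV rigidity}

In this section $n\ge2$, and $(u,v)$ is a solution of (\ref{E}) on $\R^n$ subject only to
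\begin{equation}
2\rho\le x^++C_0. \label{H}
\end{equation}
It will be shown that $\nabla_yu$ and $-\nabla_yv$ tend to one and the same constant vector as $x\to\pm\infty$. The comparison principle then makes them constant. Below, constants are independent of position and of the auxiliary parameters $\varepsilon,r,X,Y,{\bf d}$.

\subsection{Preliminary bounds}

By (\ref{lower}) and (\ref{H}), $|W|\le C(1+x^-)$. Hence (\ref{harn}) gives
\begin{equation}
|\nabla u|+|\nabla v|\le C(1+x^-)^{1/2}. \label{grad}
\end{equation}
For $x\le0$, it follows that $|\nabla W|\le C(1+|x|)^{1/2}$. Schauder estimates on balls of radius $(1+|x|)^{-1/2}$ then bound the Hessians:
\begin{equation}
|D^2u|+|D^2v|\le C(1+|x|),\qquad x\le0. \label{hess}
\end{equation}
Moreover, (\ref{lower}) and (\ref{grad}) show that $\rho$ is comparable to $1+x$ for $x\ge0$. On each slab $|x|\le X$, the function $\ln\rho$ and all derivatives of $u,v$ of positive order are bounded.

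Consequently, for any sequence $y_j$, the pairs
\[
u(x,y+y_j)-u(0,y_j),\qquad v(x,y+y_j)+u(0,y_j)
\]
have a subsequence which converges smoothly on compact sets to a solution of (\ref{E}). Such a \emph{transverse limit} inherits every estimate which is uniform in $y$. Each supremum below that is approached within a slab may therefore be taken to be attained, after passage to a transverse limit.

Finally, set
\[
L_1=\nabla^2+2\nabla u\cdot\nabla,\qquad L_2=\nabla^2+2\nabla v\cdot\nabla.
\]
Differentiation of (\ref{E}) gives
\begin{equation}
L_1\nabla u=L_2\nabla v=2\rho\,\nabla\ln\rho-{\bf e}. \label{diff}
\end{equation}

\subsection{The dense side $x\to+\infty$}

The first step is to find $k\in\R^{n-1}$ such that
\begin{equation}
|S(z)-S(z')-k\cdot(y-y')|\le C\ln(2+|z-z'|),\qquad x,x'\ge0. \label{log}
\end{equation}

Lift $S$ to the Lipschitz function $\tilde S({\bf w},y)=S(|{\bf w}|,y)$ on $\R^{n+1}$, where ${\bf w}\in\R^2$. Let $\varphi$ be a test function on $\R^{n+1}$, and let $\bar\varphi(x,y)$ be its mean over the circle $|{\bf w}|=x$. Since $x=2\rho-W$ and $\nabla\cdot(\rho\nabla S)=0$,
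\begin{align*}
\frac1{2\pi}\int\nabla\tilde S\cdot\nabla\varphi&=\int_{x>0}x\,\nabla S\cdot\nabla\bar\varphi\\
&=-\int_{x=0}2\rho S_x\bar\varphi-\int_{x>0}W\nabla S\cdot\nabla\bar\varphi.
\end{align*}
Here $\rho S_x$ is bounded on $x=0$, and $W\nabla S$ is bounded on $x>0$. If $\varphi$ is supported in a ball of radius $r$, it follows that
\begin{equation}
\Big|\int\tilde S\,\nabla^2\varphi\Big|\le C\big(r^{n-1}\sup|\varphi|+r^n\sup|\nabla\varphi|\big). \label{dist}
\end{equation}

Let $\eta_r$ be a radial mollifier of radius $r$ in $\R^{n+1}$, and put $S_r=\tilde S*\eta_r$. The function $\eta_2-\eta_1$ is radial with mean zero. By Newton's theorem it equals $\nabla^2N$ for some smooth, compactly supported $N$. Thus
\[
\eta_{2r}-\eta_r=\nabla^2\big[r^{1-n}N(\cdot/r)\big].
\]
Application of (\ref{dist}) to translates of $r^{1-n}N(\cdot/r)$ and of its first derivatives yields
\[
|S_{2r}-S_r|\le C,\qquad|\nabla S_{2r}-\nabla S_r|\le C/r.
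\]
Hence $\nabla S_r$ converges uniformly along $r=2^j$, with error $O(1/r)$. The limit is constant, because $|D^2S_r|\le C/r$. By rotational symmetry in ${\bf w}$, it has the form $(0,k)$. Also $|\tilde S-S_{2^j}|\le C(j+1)$. The choice of $2^j$ comparable to $2+|z-z'|$ proves (\ref{log}).

Now take any points $z_j$ with $x_j\to+\infty$. The functions $u(z_j+\cdot)-u(z_j)$ and $v(z_j+\cdot)-v(z_j)$ have bounded gradients and Laplacians. Along a subsequence, they converge in $C^1$ on compact sets. Their sum tends to zero because $2\rho=x+O(1)$, so the limits are $S_\infty$ and $-S_\infty$ for some function $S_\infty$.

The equation $\nabla^2S=-\nabla\ln\rho\cdot\nabla S$ shows that $S_\infty$ is harmonic. By (\ref{log}), $S_\infty-k\cdot y$ grows at most logarithmically, and so it is constant. Thus, uniformly in $y$,
\begin{equation}
\nabla_yu\to k,\qquad\nabla_yv\to-k\qquad(x\to+\infty). \label{right}
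\end{equation}

\subsection{The rarefied side: decay of the density}

For $x\le-1$, condition (\ref{H}) says only that $\rho$ is bounded. It is shown next that $\rho$ must decay. Define
\[
G_1=|\nabla u|^2+x=2\rho-\nabla^2u,\qquad G_2=|\nabla v|^2+x=2\rho-\nabla^2v.
\]
By (\ref{diff}),
\begin{equation}
L_1G_1=2|D^2u|^2+2\rho|\nabla\ln\rho|^2+2\rho(G_1-G_2). \label{Boch}
\end{equation}
The same identity holds with $u,v$ and the indices $1,2$ interchanged.

\subsubsection{A constant bound}

Choose $K$ larger than $4\sup_{x\le-1}\rho$ and than the suprema of $G_1,G_2$ on $x=-1$. Suppose that, for some $\varepsilon>0$, the supremum of $\max(G_1,G_2)-\varepsilon x^2$ over $x\le-1$ exceeds $K$. By (\ref{grad}), it is approached within a slab. It may thus be taken to be attained at an interior point, say by $G_1$. At that point (\ref{Boch}) gives
\[
\frac2n\,(K/2+\varepsilon x^2)^2\le\frac2n(G_1-2\rho)^2\le L_1G_1\le L_1(\varepsilon x^2)\le C\varepsilon|x|^{3/2}.
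\]
The left side is at least $4K\varepsilon x^2/n$, so this is impossible for large $K$. On letting $\varepsilon\to0$,
\begin{equation}
G_1,G_2\le K,\qquad x\le-1. \label{GK}
\end{equation}

\subsubsection{A decaying bound}

Fix $\delta=1/(100n)$ and put
\[
\gamma_\varepsilon=|x|^{-\delta}+\varepsilon|x|^\delta,\qquad
\beta=\frac{\gamma_\varepsilon'}{\gamma_\varepsilon}=\frac\delta x\tanh\big(\delta\ln|x|+\tfrac12\ln\varepsilon\big).
\]
Then
\[
|\beta|\le\delta/|x|,\qquad|\beta'|\le2\delta/x^2,\qquad|\beta''|\le C/|x|^3.
\]
By (\ref{grad}) and (\ref{GK}), both $G_1-\beta u_x$ and $G_2-\beta v_x$ are at most some $K_1>0$ on $x\le-1$. For a large constant $X_0\ge K$, let
\[
M=\sup_{x\le-X_0}\frac{\max(G_1-\beta u_x,\;G_2-\beta v_x)}{\gamma_\varepsilon}.
\]
The claim is that $M\le K_1X_0^\delta$.

Suppose otherwise. Since $\gamma_\varepsilon\to\infty$ as $x\to-\infty$, the supremum may be taken to be attained, say by the first expression. The point at which this happens has $x<-X_0$. Set
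\[
\gamma=M\gamma_\varepsilon,\qquad F_1=G_1-\beta u_x-\gamma,\qquad F_2=G_2-\beta v_x-\gamma.
\]
At that point,
\[
F_1=0\ge F_2,\qquad\nabla F_1=0,\qquad L_1F_1\le0,\qquad\gamma\le K_1,\qquad|\nabla u|^2\le2|x|.
\]
In particular, $G_1-G_2\ge\beta[2u_x-(\ln\rho)_x]$. Furthermore,
\begin{align*}
L_1(\beta u_x)&=\beta[2\rho(\ln\rho)_x-1]+2\beta'u_{xx}+\beta''u_x+2\beta'u_x^2,\\
L_1\gamma&=\gamma''+2\beta\gamma u_x.
\end{align*}
Combination with (\ref{Boch}) yields
\begin{align*}
0\ge{}&2|D^2u|^2+2\rho\big[|\nabla\ln\rho|^2-2\beta(\ln\rho)_x\big]+2\beta u_x(2\rho-\gamma)\\
&+\beta-2\beta'u_{xx}-2\beta'u_x^2-\beta''u_x-\gamma''.
\end{align*}
The square bracket is at least $-\beta^2$. Since $F_1=0$, one has $2\rho-\gamma=\nabla^2u+\beta u_x$. Also,
\[
|2\beta u_x\nabla^2u|\le\tfrac12|D^2u|^2+2n\beta^2u_x^2,\qquad
|2\beta'u_{xx}|\le\tfrac12|D^2u|^2+2\beta'^2.
\]
The terms $\rho\beta^2$, $\beta'^2$, $\beta''u_x$ and $\gamma''=(\beta'+\beta^2)\gamma$ are all $O(x^{-2})$, uniformly in $\varepsilon$. Therefore
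\begin{equation}
|D^2u|^2\le\frac{4n\delta^2+9\delta}{|x|}+\frac C{x^2}\le\frac1{10|x|}+\frac C{x^2}. \label{up}
\end{equation}
On the other hand, $\nabla F_1=0$ means that
\[
D^2u\,(2\nabla u-\beta{\bf e})=(-1+\beta'u_x+\beta\gamma)\,{\bf e},
\]
whence
\[
|D^2u|^2\ge\frac1{8|x|}-\frac C{x^2}.
\]
For large $X_0$ this contradicts (\ref{up}), and the claim follows. On letting $\varepsilon\to0$ and using $|\beta\nabla u|+|\beta\nabla v|\le C|x|^{-1/2}$, one obtains $G_1,G_2\le C|x|^{-\delta}$ for $x\le-1$.

It follows that
\[
\nabla^2\ln\rho=4\rho-G_1-G_2\ge4\rho-C|x|^{-\delta}.
\]
For $x_0\le-2$, consider the ball of radius $r=|x_0|/2$ about $z_0$, and let $\sigma=r^2-|z-z_0|^2$. At a maximum of $\rho\sigma^2$, one has $\nabla^2\ln\rho\le(4n+8)r^2/\sigma^2$. Hence
\[
4\rho(z_0)r^4\le C|x_0|^{-\delta}r^4+(4n+8)r^2.
\]
Accordingly,
\begin{equation}
\rho\le C|x|^{-\delta},\qquad x\le-1. \label{decay}
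\end{equation}

\subsection{The rarefied side: the transverse drift}

The aim is now to show that the slope $k$ of (\ref{log}) is also the pointwise limit of $\nabla_yu$ as $x\to-\infty$. The method is to prove that $u$ is almost convex in $y$ on every length scale.

For a vector ${\bf d}\perp{\bf e}$, write $u_\pm=u(z\pm{\bf d})$, and similarly $\rho_\pm$. Set
\[
B(z,{\bf d})=2u-u_+-u_-.
\]
With $L_1$ acting in $z$, equation (\ref{E}) gives
\[
L_1B=2(2\rho-\rho_+-\rho_-)+|\nabla u_+-\nabla u|^2+|\nabla u_--\nabla u|^2.
\]
Since $\nabla_{\bf d}B=\nabla_yu_--\nabla_yu_+$, it follows from (\ref{decay}) that
\begin{equation}
L_1B\ge\tfrac12|\nabla_{\bf d}B|^2-C_1|x|^{-\delta},\qquad x\le-1, \label{B}
\end{equation}
for some $C_1>0$.

The barrier to be used on an interval $|x-x_0|<l$, where $l\ge1$ and $|x_0|\le2l$, is
\begin{equation}
c(x)=A\,l^{-1/2}\Big[1-\frac{(x-x_0)^2}{l^2}\Big]^{-2}. \label{c}
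\end{equation}
On this interval, $|\nabla u|\le Cl^{1/2}$. Hence $B\le Cl^{1/2}|{\bf d}|$, and $L_1c=c''+2u_xc'\le(C/A)c^2$. The constant $A$ is fixed so that $L_1c\le2c^2$.

\subsubsection{Short increments}

Take $x_0=-X$ and $l=X/2\ge1$, and let $b^2=4C_1l^{-\delta}$ with $b>0$. Suppose that $B-b|{\bf d}|-c|{\bf d}|^2$ has a positive supremum over the slab. Along a maximizing sequence, $c$ is bounded and $|{\bf d}|$ is bounded above and away from zero. The supremum may thus be taken to be attained. At that point,
\[
|\nabla_{\bf d}B|=b+2c|{\bf d}|,\qquad L_1B\le2c^2|{\bf d}|^2,
\]
which contradicts (\ref{B}). Therefore, on $x=-X$,
\begin{equation}
B\le C\big(X^{-\delta/2}|{\bf d}|+X^{-1/2}|{\bf d}|^2\big). \label{short}
\end{equation}

\subsubsection{Long increments}

The sign of $u_x$ is unknown, so the last term of (\ref{B}) is removed by a function built from $u$ itself:
\[
E=|x|^{-1-\delta}\Lambda,\qquad\Lambda=u(x,y)-u(0,y).
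\]
By (\ref{GK}), $|\Lambda|\le\frac23|x|^{3/2}+C|x|^{1/2}$ for $x\le-1$. Next, $L_1u=W+|\nabla u|^2$, and $u(0,y)$ has bounded first and second derivatives. Hence
\[
L_1\Lambda\ge|x|+|\nabla u|^2-C|x|^{1/2}.
\]
The product rule then gives
\begin{align*}
|x|^{1+\delta}L_1E&\ge|x|+|\nabla u|^2-\tfrac43(1+\delta)|x|^{1/2}|u_x|-C|x|^{1/2}\\
&\ge\tfrac13(1-2\delta)\big(|x|+|\nabla u|^2\big)-C|x|^{1/2}.
\end{align*}
There is therefore a constant $X_1\ge2$ such that
\begin{equation}
L_1E\ge\tfrac14|x|^{-\delta},\qquad|E|\le C|x|^{1/2-\delta},\qquad x\le-X_1. \label{Eaux}
\end{equation}

For $Y\ge2X_1$, take $x_0=0$ and $l=Y$ in (\ref{c}), and consider
\[
\Phi=B+8C_1E-c|{\bf d}|^2,\qquad-Y<x\le-X_1.
\]
Neither $\Phi$ nor its counterpart for a transverse limit has an interior maximum. At such a point $\nabla_{\bf d}B=2c\,{\bf d}$, so that (\ref{B}) and (\ref{Eaux}) would give
\[
0\ge L_1\Phi\ge C_1|x|^{-\delta}>0.
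\]
Since ${\bf d}$ is bounded along a maximizing sequence, the supremum of $\Phi$ is approached as $x\to-Y$ or as $x\to-X_1$.

In the first case, $\limsup\,(B-c|{\bf d}|^2)\le0$. In the second, observe that $u-S(0,y)$ is bounded on $x=-X_1$. By (\ref{log}), $B\le C\ln(2+|{\bf d}|)$ there, and hence $B-c|{\bf d}|^2\le C\ln Y$. In both cases, $\sup\Phi\le CY^{1/2-\delta}$. Consequently, on $x=-X$ with $X_1\le X\le Y/2$,
\begin{equation}
B\le C\big(Y^{1/2-\delta}+Y^{-1/2}|{\bf d}|^2\big). \label{long}
\end{equation}

\subsubsection{Summation over scales}

Fix $x=-X\le-X_1$, and let $r_X=(2X)^{(1-\delta)/2}$. Use in turn (\ref{hess}), (\ref{short}), and (\ref{long}) with $Y=|{\bf d}|^{2/(1-\delta)}$. This gives
\begin{equation}
\frac{B}{|{\bf d}|}\le C\begin{cases}X|{\bf d}|,&|{\bf d}|\le X^{-2},\\ X^{-\delta/2},&X^{-2}<|{\bf d}|<r_X,\\ |{\bf d}|^{-\delta/(1-\delta)},&|{\bf d}|\ge r_X.\end{cases} \label{three}
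\end{equation}
For a unit vector ${\bf p}\perp{\bf e}$, let $Q(r)=[u(z+r{\bf p})-u(z)]/r$. Then
\[
Q(r)-Q(2r)=\frac{B(z+r{\bf p},\,r{\bf p})}{2r}.
\]
As $r\to0$, $Q(r)\to{\bf p}\cdot\nabla_yu(z)$. As $r\to\infty$, $Q(r)\to{\bf p}\cdot k$ by (\ref{log}), because $u-S(0,y)$ is bounded on $x=-X$. Sum over $r=2^j$, $j\in\mathbb Z$. The first and last ranges in (\ref{three}) contribute geometric series, and the middle range contributes $O(\ln X)$ terms. Hence
\[
{\bf p}\cdot(\nabla_yu-k)\le CX^{-\delta/2}\ln X
\]
for every ${\bf p}$. Interchanging $u$ and $v$ replaces $k$ by $-k$. Thus, uniformly in $y$,
\begin{equation}
\nabla_yu\to k,\qquad\nabla_yv\to-k\qquad(x\to-\infty). \label{left}
\end{equation}

\subsection{Reduction to Painlev\'e XXXIV}

By (\ref{diff}), the functions
\[
f_1={\bf p}\cdot(\nabla_yu-k),\qquad f_2=-{\bf p}\cdot(\nabla_yv+k)
\]
satisfy (\ref{coop}) with $m=2\rho$. By (\ref{right}) and (\ref{left}), they tend to zero uniformly as $|x|\to\infty$. A positive supremum of $\max(f_1,f_2)$ would be attained in a transverse limit. The comparison principle would then make one of the two limit functions a positive constant, contrary to its decay.

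Hence $f_1,f_2\le0$ for every ${\bf p}$, so that $\nabla_yu\equiv k$ and $\nabla_yv\equiv-k$. The wave is therefore planar, and Section 3 identifies it. Conversely, the planar waves satisfy (\ref{H}) by (\ref{Sig}).

\subsubsection*{Summary}

\begin{theorem}
Let $s>1$ and $n\ge1$. If $\nu\le0$, the system (\ref{WBK}) has no regular accelerating wave. If $\nu>0$, the following are equivalent for a regular wave (\ref{wave}) with $\ddot{\bf q}=2g{\bf e}$, $g>0$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $\kappa h\le g\,[{\bf e}\cdot({\bf x}-{\bf q})]^++C$ everywhere.
\item[(ii)] The wave is planar.
\item[(iii)] There are real constants $J,\xi_0$ and a constant vector $k\perp{\bf e}$ such that
\begin{gather*}
h=\frac{2g^{2/3}}{\kappa}\,\Sigma_J(\xi),\qquad \xi=g^{1/3}{\bf e}\cdot({\bf x}-{\bf q})+\xi_0,\\
\bth=g^{1/3}\left[\frac{2J-\Sigma_J'(\xi)}{2\Sigma_J(\xi)}\,{\bf e}+k\right]-\frac12\dot{\bf q}.
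\end{gather*}
Here $\Sigma_J$ is the unique positive solution on $\R$ of the Painlev\'e XXXIV equation (\ref{P34}).
\end{enumerate}
Every choice of $J,\xi_0,k$ gives a regular wave. The same classification holds for the corresponding nowhere vanishing solutions of the resonant NLS equation (\ref{RNLS}).
\end{theorem}

Positivity is essential in the elliptic problem. If $a$ is the sign-changing solution of \cite{CKS}, then $a$ and $S=0$ solve (\ref{aS}). The density $\rho=a^2$ satisfies (\ref{H}) and is non-planar, but it vanishes on a line.

\section{Non-planar accelerating waves}

It remains to decide whether regularity alone forces the Painlev\'e form. A counterexample is constructed here for $n=2$. It extends to $n>2$ as a function independent of the remaining coordinates.

\subsection{A truncated problem}

On the cylinder $\Omega=(-X,X)\times(\R/2\pi\mathbb Z)$, consider (\ref{E}) with the data
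\begin{equation}
a=a_0(x),\qquad S=\lambda\sin y\qquad\mbox{on }x=\pm X. \label{bc}
\end{equation}
Here $\lambda\ge0$ and $a_0=\Sigma_0^{1/2}$.

The system for $(e^u,e^v)$ is competitive, that is, each reaction term is non-increasing in the other component. The two exact solutions $(a_0e^{\pm\lambda},a_0e^{\mp\lambda})$ enclose the data. Monotone iteration \cite[Chapter 8]{Pao} therefore gives a smooth solution between them.

Let $(u,v)$ and $(\hat u,\hat v)$ be solutions with parameters $\lambda$ and $\hat\lambda$. The differences $u-\hat u$ and $\hat v-v$ satisfy a system of the form (\ref{coop}), with $m$ equal to twice the logarithmic mean of $\rho$ and $\hat\rho$. Both differences are thus bounded in modulus by $|\lambda-\hat\lambda|$. Hence the solution is unique and depends continuously on $\lambda$.

By uniqueness, the solution is invariant under $y\to\pi-y$, and under $y\to-y$ combined with $u\leftrightarrow v$. On $|y|\le\pi/2$, the pair $(u_y,-v_y)$ solves (\ref{coop}) with non-negative boundary values, so that $S_y\ge0$ there. It follows that
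\begin{equation}
S\ge0\quad\mbox{for }0\le y\le\pi,\qquad|S(x,y)|\le S(x,\pi/2). \label{mono}
\end{equation}
Finally, $a\ge a_0$. Indeed, at an interior minimum of $a/a_0$, equation (\ref{aS}) gives $2a^2-|\nabla S|^2\ge2a_0^2$.

\subsection{A logarithmic estimate}

Let $0\le\zeta\le1$ be a smooth cut-off function on $\bar\Omega$, and let $0<\mu\le\infty$. Assume that $S\ge0$ on the support of $\zeta$, and that $S\ge\mu$ wherever this support meets $\partial\Omega$. Put
\[
\ell=\ln(1+S),\qquad w=\Big(\frac1{1+S}-\frac1{1+\mu}\Big)^+,\qquad\omega=(1+S)w\le1.
\]
It will be shown that
\begin{equation}
\int\zeta^4\big(\rho^2w^4+\omega^4|\nabla\ell|^2\big)\le C(\zeta), \label{key}
\end{equation}
with a constant depending only on $\zeta$.

Set
\[
I=\int\rho w^2\zeta^4|\nabla\ell|^2,\qquad T=\int\rho w^2\zeta^2.
\]
Where $w>0$, one has $\nabla w=-\nabla\ell/(1+S)$ and $w\nabla S=\omega\nabla\ell$. Testing the first equation of (\ref{aS}) with $w^3\zeta^4$ gives
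\[
3I\le4\int\rho w^2\zeta^3|\nabla\ell||\nabla\zeta|,\qquad\mbox{whence}\qquad I\le CT.
\]
Next, let $\eta$ be Lipschitz and zero on $\partial\Omega$. Testing the second equation of (\ref{aS}) with $a\eta^2$, and then with $\eta^2/a$, gives
\begin{align}
\int\rho W\eta^2&\le\int\rho\big(|\nabla S|^2\eta^2+|\nabla\eta|^2\big), \label{t1}\\
\int|\nabla S|^2\eta^2&\le\int\big(W\eta^2+|\nabla\eta|^2\big). \label{t2}
\end{align}
With $\eta=w^2\zeta^2$, inequality (\ref{t1}) yields
\[
\int\rho^2w^4\zeta^4\le C(I+T)\le CT.
\]
By the Cauchy-Schwarz inequality, $T^2\le C\int\rho^2w^4\zeta^4$. Hence $T$, $I$ and the first part of (\ref{key}) are bounded.

Now take $\eta=\omega w\zeta^2$ in (\ref{t2}). The left side is the second part of (\ref{key}). On the right, $\int W\eta^2\le2T+C$. Moreover, $|\nabla(\omega w)|\le2w|\nabla\ell|$, and $\rho\ge a_0^2$ is bounded below on the support of $\zeta$. Thus $\int|\nabla\eta|^2\le C(I+1)$, and (\ref{key}) is proved.

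\subsection{Removal of the truncation}

\emph{Normalization.} Fix $X$ and take $\mu=\lambda/2$. Let $\zeta=\zeta(y)$ be supported in $[\pi/6,5\pi/6]$ and equal to $1$ on $[\pi/3,2\pi/3]$. Put $\ell_*=\ln[(1+\mu)/2]$.

Since $\omega\ge1/2$ where $\ell\le\ell_*$, the function $\min(\ell,\ell_*)$ has Dirichlet integral bounded independently of $\lambda$ on $(-X,X)\times(\pi/3,2\pi/3)$. It equals $\ell_*$ at $x=\pm X$. On some horizontal line, therefore, $\ell\ge\ell_*-C(X)$. By (\ref{mono}), $S(0,\pi/2)\to\infty$ as $\lambda\to\infty$.

Also $S\equiv0$ when $\lambda=0$. Thus, for any $b>0$, there is a value $\lambda=\lambda(X)$ for which
\[
S(0,\pi/2)=b.
\]

\emph{Bound on the phase.} Fix $L>2$ and let $X>L+3$. Take $\mu=\infty$, with $\zeta$ supported in $|x|\le L+2$, $0<y<\pi$. Let $\zeta=1$ on $|x|\le L+1$, $|y-\pi/2|\le\pi/6$. By (\ref{key}), the Dirichlet integral of $\ell$ on the latter set is bounded independently of $X$.

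By Fubini's theorem, there is a rectangle containing $[-L,L]\times\{\pi/2\}$ on whose boundary the oscillation of $\ell$ is at most $C(L)$. This boundary meets $x=0$, where $S\le b$. The maximum principle for $\nabla\cdot(\rho\nabla S)=0$ bounds $S$ inside the rectangle. By (\ref{mono}),
\[
|S|\le C(L,b),\qquad|x|\le L.
\]

\emph{Bound on the density.} Equations (\ref{aS}) are unchanged when a constant is added to $S$. Estimate (\ref{key}) may thus be applied to $S+C(L,b)$, with $\mu=\infty$ and $\zeta=\zeta(x)$ supported in $|x|<L$. It bounds $\rho$, and hence $W$, in $L^2$ on $|x|<L-1$.

In two dimensions, positive solutions of $\nabla^2P=WP$ obey an interior Harnack inequality whose constant depends only on the domains and on the $L^2$ norm of $W$ \cite{Se}. Applied to $e^u$ and $e^v$, it gives
\[
\sup\rho\le C\inf\rho\le C'\qquad\mbox{on }|x|<L-2.
\]
Together with $\rho\ge a_0^2$, this bounds $u$ and $v$ locally, independently of $X$.

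Interior elliptic estimates now give a sequence $X\to\infty$ along which $(u,v)$ converges smoothly on compact sets to a solution of (\ref{E}) on $\R^2$. The limit is periodic in $y$, with $S(0,0)=0$ and $S(0,\pi/2)=b$. For a planar wave, $S$ is affine in $y$, and so it is independent of $y$ if periodic. The limit is therefore not planar.

\subsubsection*{Summary}

\begin{theorem}
Let $s>1$, $\nu>0$ and $n\ge2$. For every non-zero acceleration and every $b>0$, the system (\ref{WBK}), and hence the resonant NLS equation (\ref{RNLS}), has a regular accelerating wave which is not planar. In the scaled variables, it depends only on $(x,y_1)$, is $2\pi$-periodic in $y_1$, and satisfies
\[
\rho\ge\Sigma_0(x),\qquad S(x,-y_1)=-S(x,y_1),\qquad S(0,\pi/2)=b.
\]
\end{theorem}

The density of these waves is bounded on every slab $|x|\le X$, while Theorem 1 shows that $2\rho-x^+$ is unbounded above. Thus boundedness in the transverse directions does not by itself force the Painlev\'e XXXIV form, and a growth restriction along the acceleration is needed. The weakest such restriction is not determined here.

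\end{document}
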